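# How Many Degrees of Freedom Can Coordinated Multi-Point Transmission and Reception Add to an Interference Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-user Gaussian interference channel is studied in which each message is known at $M_t$ consecutive transmitters and is decoded from the signals of $M_r$ consecutive receivers. In 2012, Annapureddy, El Gamal, and Veeravalli derived an outer bound on its sum Degrees of Freedom (DoF). For $M_r=1$, they conjectured that $(K+M_t-1)/2$ DoF are achievable, and verified this for $K<10$. This work determines the sum DoF for all $K$, $M_t$, and $M_r$. With $c=M_t+M_r-2\le K-1$, it equals $(K+c)/2$ when $K-c$ is even, and $K(K+c-1)/(2K-2)$ when $K-c$ is odd. The conjecture follows, and the conjectured value is in general exceeded. The result holds for almost all constant channels, and linear precoding approaches it over parallel channels. The scheme uses real interference alignment to create two coupled signal layers, and uses cooperation to make the interference in one layer cancel that in the other.

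## I. Introduction

Coordinated Multi-Point (CoMP) operation lets neighboring base stations share messages before transmission, or share received signals before decoding. Its two extremes are well understood. Without cooperation, a fully connected $K$-user interference channel has $K/2$ Degrees of Freedom (DoF), which are achieved by interference alignment [1], [2]. With full cooperation, Zero-Forcing (ZF) achieves $K$ DoF. Between these extremes, alignment and cooperation must be used together.

The basic model for this regime was introduced in [3]. Each message is available at $M_t$ consecutive transmitters, and each decoder observes $M_r$ consecutive receivers. In this paper, we find its sum DoF for all parameter values. Our starting point is a scheme that Karasik, Simeone, and Shamai proposed for a different problem, namely content delivery with device-to-device links [4, Sec. III-A]. There, real alignment stacks the signals in layers, so that each receiver sees sums of symbols from adjacent layers. Cooperation then supplies what is needed to clean one layer with the help of the next. That scheme is specific to two users. We show that the coupling between layers can be chosen freely in a network of any size, and we design it to match the cooperation pattern.

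**Related Work:** Reference [3] showed that $K$ DoF are achievable if and only if $M_t+M_r\ge K+1$. It proved the outer bound $\lceil (K+M_t+M_r-2)/2\rceil$, with a refinement for odd $K+M_t+M_r$, and matched it in special cases such as $M_t=K-2$, $M_r=1$. For $M_r=1$, it also proposed ZF followed by asymptotic alignment, which achieves $(K+M_t-1)/2$ DoF provided that certain effective channel gains are algebraically independent. This condition was verified for $K<10$, and the result was conjectured for all $K$. A similar obstacle appears in recent work on wireless MapReduce, where independence is checked by computing Jacobians [5]. To the best of our knowledge, the conjecture has remained open, as has the sum DoF with two-sided cooperation.

Other patterns of message sharing and clustered decoding were studied in [6]–[8]. In particular, [8] showed that local transmitter cooperation of fixed order leaves the DoF per user at $1/2$ as $K\to\infty$. Rate-limited cooperation, which is a different constraint, was considered in [9], [10]. The scheme of [9] also combines alignment with successive cancellation across cooperating nodes.

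We borrow two further ideas. Receivers that decode all coefficients of a polynomial in the channel gains appear in [11], and these gains are treated as formal variables in [12]. The algebraic object in our Lemma 3 is a blended extension in the sense of Grothendieck [13].

**Main Contributions:** Let $c=M_t+M_r-2\le K-1$. We prove that, for almost all channels,

$$
\mathsf{DoF}(K,M_t,M_r)=
\begin{cases}
\dfrac{K+c}{2}, & K-c \text{ even},\\[2mm]
\dfrac{K+c}{2}+\dfrac{c}{2(K-1)}, & K-c \text{ odd}.
\end{cases}
\tag{1}
$$

The converse is that of [3], and our contribution is achievability. First, we show that a constant channel can emulate, at no DoF cost, a two-layer channel with arbitrary coupling between the layers. Second, we construct cooperative precoders and equalizers for this channel. No algebraic independence of effective gains is required.

**Organization:** Sec. II defines the model and the metric. Sec. III develops the layered strategy. Sec. IV states the lower and upper bounds, and Sec. V draws the resulting characterization. Sec. VI treats linear precoding over parallel channels, and Sec. VII concludes. The longer proofs are in the Appendix.

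**Notation:** Node indices are taken modulo $K$, and $[n]=\{1,\dots,n\}$. A $K\times K$ block matrix is an *$e$-band matrix* if its $(j,k)$ block vanishes unless $j-k\in\{0,\dots,e\}$ modulo $K$. When a scalar $K\times K$ matrix multiplies a block matrix, its Kronecker product with an identity of the appropriate size is understood.

## II. System Model

There are $K\ge2$ single-antenna transmitters and $K$ single-antenna receivers. At time $t$, receiver $j$ observes

$$
y_j[t]=\sum_{m=1}^K h_{jm}x_m[t]+z_j[t],
\tag{2}
$$

where the noise is i.i.d. $\mathcal{CN}(0,1)$ and each transmitter has average power at most $P$. The matrix $H=(h_{jm})\in\mathbb C^{K\times K}$ is constant and known to all nodes. "Almost all" refers to Lebesgue measure.

### A. Cooperative Encoding and Decoding

Let $1\le M_t,M_r\le K$, and put $a=M_t-1$, $b=M_r-1$, and $c=a+b$. The messages $W_1,\dots,W_K$ are independent and uniform.

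1) *Encoding Policy:* Message $W_k$ is given to transmitters $k,\dots,k+a$. Each codeword is an arbitrary function of $H$ and of the messages available at its transmitter.

2) *Decoding Policy:* Message $W_k$ is estimated from $H$ and the outputs of receivers $k-b,\dots,k$. Using receivers $k,\dots,k+b$ instead, as in [3], only renumbers the receivers.

### B. Performance Metric

Let $C_\Sigma(P)$ be the supremum of the sum rates achievable with vanishing error probability. The sum DoF is $\lim_{P\to\infty}C_\Sigma(P)/\log P$. We will show that this limit exists and takes the same value for almost all $H$.

The sum DoF is at most $K$ and is nondecreasing in $M_t$ and $M_r$. Since (1) equals $K$ at $c=K-1$, we may assume $c\le K-1$. We define

$$
q=\Big\lfloor\frac{K-c}{2}\Big\rfloor,\quad r=q+c,\quad T=2q+c,\quad n_0=q+b,\quad n_1=q+a .
\tag{3}
$$

Then $T=n_0+n_1\in\{K-1,K\}$ and $r\le K-1$. The right-hand side of (1) is $Kr/T$.

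### C. Parallel Channels

We also allow $L$ parallel copies of (2), with matrices $H_1,\dots,H_L$ and joint coding across them. The DoF is then normalized by $L$. The model above is the case $L=1$.

## III. Layered Transmission with Cooperation

We first replace (2) by a noiseless channel with two layers. We then design a scheme for that channel, beginning with a four-user example.

### A. Two Coupled Layers from Real Alignment

Suppose that transmitter $m$ sends $x_{0,m}\in\mathbb Q^{n_0}$ on layer 0 and $x_{1,m}\in\mathbb Q^{n_1}$ on layer 1, and that the stacked outputs are

$$
y_0=Hx_0,\qquad y_1=Hx_1+Gx_0 .
\tag{4}
$$

The channel $H$ acts within each layer. The $Kn_1\times Kn_0$ matrix $G$ couples the layers, and we are free to choose it.

Let user $k$ have data $w_k\in\mathbb Q^r$. The transmitters send $x_0=V_0w$ and $x_1=V_1w$, and the decoders form $U_0y_0+U_1y_1$. The cooperation constraints say that $V_0,V_1$ are $a$-band matrices and $U_0,U_1$ are $b$-band matrices. We call rational matrices of this form a *two-layer scheme for $H$* if

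$$
U_0HV_0+U_1HV_1+U_1GV_0=I_{Kr}.
\tag{5}
$$

Such a scheme delivers $r$ symbols per user in $T$ dimensions.

**Proposition 1.** *Suppose that there is a nonzero polynomial $\Delta$ such that every integer matrix $\bar H$ with $\Delta(\bar H)\ne0$ has a two-layer scheme. Then, for almost all $H\in\mathbb C^{K\times K}$, all users simultaneously achieve $r/T$ DoF on the channel (2).*

*Proof:* See Appendix A. ∎

The idea is as follows. With real alignment, the transmitters send polynomials in the channel gains, and the receivers recover the coefficients of the polynomials that they observe. The gains thus become formal variables, for which any commuting matrices may be substituted. We substitute

$$
h_{jm}\ \longmapsto\ \begin{bmatrix}\bar h_{jm}I_{n_0}&0\\ G_{jm}&\bar h_{jm}I_{n_1}\end{bmatrix}.
\tag{6}
$$

These matrices commute for every $G$, because any product of two of their off-diagonal parts is zero. Making the substitution at many points $\bar H$ simultaneously uses almost all of the transmitted coefficients.

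### B. Four Users with Pairwise Transmitter Cooperation

Let $K=4$, $a=1$, and $b=0$, so that $r=2$, $n_0=1$, and $n_1=2$. For each $k$, choose a vector supported on $\{k,k+1\}$ that is annihilated by row $k+3$ of $H^{-1}$. These vectors are the columns of a 1-band matrix $\Xi$, and $\Theta=H^{-1}\Xi$ is a 2-band matrix. For generic $H$, all entries in the band of $\Xi$ are nonzero.

Fix pairwise independent vectors $v_k\in\mathbb Q^2$, and write the data of user $k$ as

$$
w_k=\alpha_k\Xi_{kk}v_k+\beta_k\Xi_{k,k-1}v_{k-1}.
$$

Transmitter $m$ knows $w_{m-1}$ and $w_m$, and sends

$$
x_{0,m}=\beta_m-\alpha_{m-1},\qquad
x_{1,m}=\Theta_{mm}\alpha_mv_m+\Theta_{m,m-1}\alpha_{m-1}v_{m-1}+\Theta_{m,m-2}\beta_{m-1}v_{m-2}.
$$

If $x_0=0$, then $w=\Xi u$ and $x_1=\Theta u$ with $u_k=\alpha_kv_k$, and hence $Hx_1=w$. For arbitrary data, the error $w-Hx_1$ is therefore a linear function of $x_0$. Choosing $G$ to be this function gives $y_1=w$. Each user receives two symbols in three dimensions, which recovers the known value $8/3$.

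### C. Arbitrary Cooperation Orders

**Proposition 2.** *For all $K\ge2$ and $a,b\ge0$ with $a+b\le K-1$, there is a nonzero polynomial $\Delta$ such that every rational matrix $H$ with $\Delta(H)\neq0$ has a two-layer scheme with the dimensions (3).*

*Proof:* See Appendix B. ∎

The example shows the role of transmitter cooperation. Data in the kernel of $V_0$ are invisible on layer 0, so the coupling cannot correct their interference. They must instead be zero-forced on layer 1 using local knowledge only. Receiver cooperation must solve the dual problem on the cokernel of $U_1$. Once both are solved, a suitable $G$ removes all remaining interference.

For $a,b>0$, the two requirements interact through the product $V_0U_1$. We view band matrices as maps between vector bundles on the projective line. In this language, the solutions of the coupled problem form an open subset of an affine space, and we show that this subset is nonempty.

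## IV. Bounds on the Sum DoF

### A. Lower Bound and Achievable Strategy

**Proposition 3.** *For every $L\ge1$ and almost all channels, all users simultaneously achieve $r/T$ DoF.*

*Proof:* Combine Props. 1 and 2, and code separately on each of the $L$ channels. ∎

### B. Upper Bound

The following bound is due to [3]. We include a proof to keep the characterization self-contained.

**Proposition 4.** *For every $L\ge1$ and almost all channels, any $T$ consecutive users have at most $r$ DoF in total. Consequently, the sum DoF is at most $Kr/T$.*

*Proof:* See Appendix C. ∎

## V. Characterization of the Sum DoF

### A. Single-Antenna Nodes

**Proposition 5.** *For all $K\ge2$, $1\le M_t,M_r\le K$, $L\geq 1$, and almost all channels, the sum DoF is given by (1) if $M_t+M_r\le K+1$, and equals $K$ otherwise. It is achieved with equal DoF for all users.*

*Proof:* The bounds in Props. 3 and 4 coincide. The case $M_t+M_r>K+1$ follows by monotonicity. ∎

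Setting $M_r=1$ settles the conjecture of [3].

**Corollary 1.** *For all $1\le M_t\le K$, we have $\mathsf{DoF}(K,M_t,1)\ge (K+M_t-1)/2$. Equality holds if and only if $M_t=1$ or $K-M_t$ is odd.*

For instance, $\mathsf{DoF}(10,2,1)=50/9$, whereas the conjectured achievable value is $11/2$.

Prop. 5 also shows that the two forms of cooperation are exactly interchangeable, since only $M_t+M_r$ matters. With $K=12$, the pairs $(M_t,M_r)=(5,1)$, $(3,3)$, and $(1,5)$ all give 8 DoF.

### B. Multi-Antenna Nodes

**Corollary 2.** *If every node has $N$ antennas, the sum DoF is $N$ times the value in Prop. 5 for almost all channels.*

*Proof:* In Appendix B, replace the entries of $H,\Xi,\Theta,\Xi',\Theta'$ by $N\times N$ blocks, and multiply all multiplicities by $N$. The points used to prove nonvanishing in Lemmas 1 and 2 remain valid after taking Kronecker products with $I_N$. All dimensions in Lemmas 2 and 3 scale by $N$. Appendix A applies antenna by antenna, with $(KN)^2$ variables. In Appendix C, the chosen sets contain $rN$ antennas each. ∎

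## VI. Linear Precoding over Parallel Channels

Real alignment is needed above because a single constant channel has no diversity. With many parallel channels, ordinary beamforming suffices.

**Proposition 6.** *For every $\epsilon>0$, all sufficiently large $L$, and almost all $(H_1,\dots,H_L)$, linear precoding and ZF equalization achieve a sum DoF of at least $Kr/T-\epsilon$.*

*Proof:* Use the polynomials $\tilde x_m$ of Appendix A, now with complex Gaussian data. On channel $\ell$, transmitter $m$ sends a fixed multiple of $\tilde x_m(H_\ell,\tau_\ell)$, where $\tau_\ell$ is a design parameter. Receiver $j$ obtains noisy evaluations of the polynomial $\tilde y_j$, which is supported on $D$ monomials.

Distinct monomials are linearly independent functions, so the determinant of their evaluations at $D$ points is a nonzero polynomial. For almost all channels and suitable $\tau_\ell$, any $D$ of the channels therefore give all coefficients of $\tilde y_j$, up to noise whose variance does not depend on $P$. The remaining operations are linear and cancel the interference exactly. Each user obtains $r|\Omega|$ streams per group of $D$ channels. The claim follows from (7) by taking $n$ large and then $L\gg D$. ∎

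## VII. Conclusions

We have determined the sum DoF of the interference channel with CoMP transmission and reception for all numbers of users and all cooperation orders. The outer bound of [3] is always tight, and the achievability conjecture made there holds. The scheme relies on the freedom to choose the coupling between two aligned layers.

As with other asymptotic alignment schemes, it requires exact channel knowledge and a very large number of monomials, so the result concerns the high-SNR limit only. Problems left open include the full DoF region, the number of parallel channels needed to approach (1), and the optimization over non-consecutive cooperation sets considered in [8].

## Appendix

### A. Proof of Proposition 1

*1) The emulated channel.* Let $E=K^2$, and let $R=\mathbb Q[h]$ be the polynomial ring in the $E$ gains. Fix $n$, and let $\Omega$ be the set of matrices $\bar H$ with entries in $[n]$ and $\Delta(\bar H)\ne0$. Since $\Delta$ is a nonzero polynomial, $|\Omega|=n^E-O(n^{E-1})$.

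For each $\bar H\in\Omega$, choose a two-layer scheme. The commuting matrices (6) make $\mathbb Q^T$ an $R$-module $M_{\bar H}$. This module is annihilated by the square of the maximal ideal of the point $\bar H$. Let

$$
M=\bigoplus_{\bar H\in\Omega}M_{\bar H}.
$$

On $M$, the relation $y_j=\sum_m h_{jm}x_m$ consists of $|\Omega|$ separate copies of (4).

For $\sigma=0,\dots,T-1$, let $g_\sigma\in M$ have the $\sigma$th standard basis vector in every summand. By the Chinese remainder theorem, these elements generate $M$. With an auxiliary variable $\tau$, we thus have a surjective $R$-linear map

$$
\psi:\ \bigoplus_{\sigma=0}^{T-1}\tau^\sigma R\to M,\qquad \psi(\tau^\sigma)=g_\sigma .
$$

*2) Counting monomials.* Fix a monomial order. Let $\mathcal M$ be the set of monomials of this free module that are not leading monomials of elements of $\ker\psi$. By Macaulay's basis theorem [14, Thm. 15.3], $\psi(\mathcal M)$ is a basis of $M$. Hence $|\mathcal M|=T|\Omega|$.

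The set $\mathcal M$ is closed under division by the variables $h_{jm}$. Moreover, $\prod_{s=1}^n(h_{jm}-s)^2$ annihilates $M$, so every exponent of $h_{jm}$ in $\mathcal M$ is smaller than $2n$. It follows that $h_{jm}\mathcal M\setminus\mathcal M$ has at most one element on each line in the direction of $h_{jm}$, and thus at most $T(2n)^{E-1}$ elements.

Let $\mathcal M^+=\{1\}\cup\mathcal M\cup\bigcup_{j,m}h_{jm}\mathcal M$ and $D=|\mathcal M^+|$. Then

$$
D\le T|\Omega|+ET(2n)^{E-1}+1,\qquad\text{so}\qquad \lim_{n\to\infty}\frac{r|\Omega|}{D}=\frac rT .
\tag{7}
$$

*3) Encoding and decoding.* Each user has $r|\Omega|$ data symbols in $[Q]$. Transmitter $m$ applies the two-layer precoders to the data that it knows, and obtains $x_m\in M$. It then computes the unique polynomial $\tilde x_m$ supported on $\mathcal M$ with $\psi(\tilde x_m)=x_m$.

These maps are linear, rational, and independent of $Q$. After multiplying all precoders by one fixed integer, we may assume that $\tilde x_m$ has integer coefficients of size $O(Q)$. The same then holds for

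$$
\tilde y_j=\sum_m h_{jm}\tilde x_m ,
$$

which is supported on $\mathcal M^+$. If receiver $j$ recovers $\tilde y_j$, it can compute $\psi(\tilde y_j)=\sum_mh_{jm}x_m$. By (5), every decoder then recovers its data from its $M_r$ receivers.

*4) Recovering the coefficients.* We use the following theorem of Kleinbock [15]. Let $f_1,\dots,f_{D-1}$ be holomorphic on a connected open subset of $\mathbb C^d$, with $1,f_1,\dots,f_{D-1}$ linearly independent over $\mathbb R$. Then, at almost every point and for every $\epsilon>0$, the inequality

$$
\Big|p_0+\sum_i p_if_i\Big|\le \Big(\max_{i\ge1}|p_i|\Big)^{-(D-2)/2-\epsilon}
$$

has only finitely many integer solutions with $(p_1,\dots,p_{D-1})\ne0$.

Apply the theorem to the monomials of $\mathcal M^+$, and use Fubini's theorem. For almost every $H$, there is a $\tau\in\mathbb C$ such that every nonzero integer polynomial $f$ supported on $\mathcal M^+$, with coefficients $O(Q)$, satisfies

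$$
|f(H,\tau)|\ge\kappa\, Q^{-(D-2)/2-\epsilon}.
$$

Here $\kappa>0$ does not depend on $Q$.

Let transmitter $m$ send $Q^{(D-2)/2+2\epsilon}\,\tilde x_m(H,\tau)$. The transmit power is $O(Q^{D+4\epsilon})$. Distinct polynomials $\tilde y_j$ produce noiseless outputs at distance at least $\kappa Q^\epsilon$. Hence the probability of a detection error tends to zero as $Q\to\infty$, uniformly over the data.

By Fano's inequality, random outer codes with uniform inputs achieve the rate $(1-o(1))\,r|\Omega|\log Q$ for every user. This gives $r|\Omega|/(D+4\epsilon)$ DoF per user. Finally, let $\epsilon\to0$ and $n\to\infty$ in (7). The union of the countably many exceptional sets of channels has measure zero. ∎

### B. Proof of Proposition 2

*1) Band factorizations of the channel.*

**Lemma 1.** *Let $\mathcal V$ and $\mathcal V'$ be nonempty Zariski-open sets of scalar $q$-band matrices. There is a nonzero polynomial $\Delta$ with the following property. For every rational $H$ with $\Delta(H)\ne0$, there are rational matrices $\Xi\in\mathcal V$ and $\Xi'\in\mathcal V'$, and rational $r$-band matrices $\Theta$ and $\Theta'$, such that*

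$$
H\Theta=\Xi,\qquad \Theta'H=\Xi'.
\tag{8}
$$

*Proof:* Consider the map $(\Xi,\Theta)\mapsto\Theta\Xi^{-1}$, where $\Xi$ is an invertible $q$-band matrix and $\Theta$ is an $r$-band matrix. Let $\Pi$ be the cyclic shift with ones in positions $(k+1,k)$. At the point $(I,\Pi^r)$, the differential is

$$
(\delta\Xi,\delta\Theta)\mapsto\delta\Theta-\Pi^r\delta\Xi .
$$

The first term fills the cyclic diagonals $0,\dots,r$, and the second fills $r,\dots,r+q$. Since $r+q=T\ge K-1$, the differential is surjective.

The map is therefore dominant, and it remains dominant when $\Xi$ is restricted to $\mathcal V$. By Chevalley's theorem, its image contains $H^{-1}$ for all $H$ outside a hypersurface. For rational $H$, the $q$-band matrices $\Xi$ for which $H^{-1}\Xi$ is $r$-band form a linear space defined over $\mathbb Q$. Since this space meets $\mathcal V$, it does so at a rational point. The same argument applied to $(\Xi')^{-1}\Theta'$ gives the second identity. ∎

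*2) Band matrices as maps of bundles.* We work on the projective line over $\mathbb Q$, with coordinates $(\lambda:\mu)$. Give $\lambda$ weight 1 and $\mu$ weight 0 modulo $K$. All bundles and maps below are $\mathbb Z_K$-graded, that is, equivariant under multiplication of $\lambda$ by $K$th roots of unity. Accordingly, $\mathrm{Hom}$ and $\mathrm{Ext}^1$ denote the parts of weight zero.

Let $\mathcal O(d,j)$ be the line bundle $\mathcal O(d)$ with its grading shifted by $j$. The space $\mathrm{Hom}(\mathcal O(d,j),\mathcal O(d+e,j'))$ has as a basis the monomials $\lambda^s\mu^{e-s}$ with $0\le s\le e$ and $s\equiv j'-j$. Define

$$
\mathcal E(d,n)=\bigoplus_{j\in\mathbb Z_K}\mathcal O(d,j)^{\oplus n}.
$$

Write $\chi=\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$, which is additive in short exact sequences. We use four consequences of the standard cohomology of the projective line [16].

- **(F1)** For $0\le e<K$, setting $\lambda=\mu=1$ identifies maps $\mathcal E(d,n)\to\mathcal E(d+e,n')$ with $e$-band matrices having $n'\times n$ blocks. This evaluation respects composition and preserves short exact sequences of bundles.

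- **(F2)** The spaces $\mathrm{Hom}(\mathcal O(d,j),\mathcal E(d',n))$ and $\mathrm{Ext}^1(\mathcal O(d,j),\mathcal E(d',n))$ have dimensions $n(d'-d+1)^+$ and $n(d-d'-1)^+$, respectively. Hence $\chi=n(d'-d+1)$.

- **(F3)** An injection of sheaves $\mathcal F'\to\mathcal F$ induces a surjection $\mathrm{Ext}^1(\mathcal F,\mathcal G)\to\mathrm{Ext}^1(\mathcal F',\mathcal G)$. This is because $\mathrm{Ext}^2$ vanishes on a smooth curve.

- **(F4)** Suppose that a bundle $\mathcal F$ satisfies, for every $j$,
$$
\mathrm{Hom}(\mathcal O(d+1,j),\mathcal F)=0,\qquad \chi(\mathcal O(d+1,j),\mathcal F)=0,\qquad \chi(\mathcal O(d,j),\mathcal F)=n .
$$
Then $\mathcal F\cong\mathcal E(d,n)$.

To see (F4), sum the first two conditions over $j$. They show that $\mathcal F(-d-1)$ has no cohomology. By the Birkhoff–Grothendieck splitting theorem, $\mathcal F(-d)$ is then trivial. Its evaluation map on global sections is a graded isomorphism, and the third condition gives the multiplicity of each weight.

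**Lemma 2.** *Let $m\in\{a,b\}$ and $d\in\mathbb Z$. For every rational $\Xi$ in a nonempty Zariski-open set of scalar $q$-band matrices, there is a rational block-diagonal matrix $B$, with $m\times(q+m)$ blocks, for which there is an exact sequence*

$$
0\to\mathcal E(d-m,q)\to\mathcal E(d,q+m)\xrightarrow{\,B\Xi\,}\mathcal E(d+q,m)\to0 .
$$

*Proof:* The case $m=0$ is trivial, so let $m\ge1$. Put $\mathcal L_j=\mathcal O(d-m+1,j)$, and consider the induced map

$$
\mathrm{Hom}(\mathcal L_j,\mathcal E(d,q+m))\to\mathrm{Hom}(\mathcal L_j,\mathcal E(d+q,m)).
\tag{9}
$$

Both spaces have dimension $m(q+m)$. In monomial bases, the matrix of (9) has block rows $s=0,\dots,q+m-1$ and block columns $t=0,\dots,m-1$. Its $(s,t)$ block is $\Xi_{j+s,j+t}B_{j+s}$ if $0\le s-t\le q$, and is zero otherwise.

We claim that its determinant is a nonzero polynomial in $(\Xi,B)$. Let $B_{j+s}$ select the coordinates $s,\dots,s+m-1$ modulo $q+m$. Every coordinate is then selected by exactly $m$ values of $s$. The matrix splits into $q+m$ square blocks, each consisting of $m$ rows of the $(q+m)\times m$ matrix $(\Xi_{j+s,j+t})$.

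If these rows are $s_0<\dots<s_{m-1}$, then $t\le s_t\le t+q$ for every $t$. The diagonal entries of the block therefore lie in the band. Since the entries in the band are distinct variables, each block has a nonzero determinant. This proves the claim.

The product of the determinants over $j$ is also a nonzero polynomial. Thus, for $\Xi$ in a nonempty open set, some rational $B$ makes (9) bijective for all $j$.

Summing over $j$, the map $B\Xi$ is bijective on global sections after twisting by $\mathcal O(m-1-d)$. The twisted target is a sum of copies of $\mathcal O(q+m-1)$, which is generated by its global sections. Hence $B\Xi$ is surjective. Its kernel $\mathcal K$ satisfies $\mathrm{Hom}(\mathcal L_j,\mathcal K)=0$ and $\chi(\mathcal L_j,\mathcal K)=0$. In addition,

$$
\chi(\mathcal O(d-m,j),\mathcal K)=(q+m)(m+1)-m(q+m+1)=q .
$$

The lemma follows from (F4). ∎

Now define

$$
\mathcal A=\mathcal E(-q,a),\quad \mathcal Y=\mathcal E(0,n_1),\quad \mathcal I=\mathcal E(a,q),\quad \mathcal X=\mathcal E(c,n_0),\quad \mathcal B=\mathcal E(r,b).
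$$

Apply Lemma 2 to $\Xi'$ with $(m,d)=(b,c)$. Also apply it, with $(m,d)=(a,0)$, to the $q$-band matrix whose $(k,j)$ entry is $\Xi_{-j,-k}$, and dualize the resulting sequence. These two applications determine the open sets $\mathcal V'$ and $\mathcal V$ in Lemma 1.

For every rational $H$ with $\Delta(H)\ne0$, we obtain (8), block-diagonal matrices $A$ and $B$, and exact sequences

$$
0\to\mathcal A\xrightarrow{\,\Xi A\,}\mathcal Y\to\mathcal I\to0,\qquad
0\to\mathcal I\to\mathcal X\xrightarrow{\,B\Xi'\,}\mathcal B\to0 .
\tag{10}
$$

*3) Joining the transmit and receive sides.*

**Lemma 3.** *Given (10), let $\mathcal S=\mathcal E(b,r)$. There are maps $U_1:\mathcal Y\to\mathcal S$ and $V_0:\mathcal S\to\mathcal X$ such that, with $J=U_1\Xi A$ and $F=B\Xi'V_0$, the sequences*

$$
0\to\mathcal A\xrightarrow{\,J\,}\mathcal S\xrightarrow{\,V_0\,}\mathcal X\to0,\qquad
0\to\mathcal Y\xrightarrow{\,U_1\,}\mathcal S\xrightarrow{\,F\,}\mathcal B\to0
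\tag{11}
$$

*are exact.*

*Proof:* Let $\eta_0\in\mathrm{Ext}^1(\mathcal I,\mathcal A)$ be the class of the first sequence in (10). By (F3), the classes $\eta\in\mathrm{Ext}^1(\mathcal X,\mathcal A)$ that restrict to $\eta_0$ form a nonempty affine space.

Each such class defines an extension $0\to\mathcal A\to\mathcal S_\eta\to\mathcal X\to0$. The preimage of $\mathcal I$ in $\mathcal S_\eta$ is isomorphic to $\mathcal Y$ as an extension of $\mathcal I$ by $\mathcal A$. This gives both sequences in (11), with $\mathcal S_\eta$ in place of $\mathcal S$. It remains to find an $\eta$ for which $\mathcal S_\eta\cong\mathcal E(b,r)$.

Put $\mathcal L_j=\mathcal O(b+1,j)$. By (F2),

$$
\chi(\mathcal L_j,\mathcal S_\eta)=-an_0+an_0=0,\qquad
\chi(\mathcal O(b,j),\mathcal S_\eta)=-a(n_0-1)+(a+1)n_0=r .
$$

By (F4), it suffices to arrange that $\mathrm{Hom}(\mathcal L_j,\mathcal S_\eta)=0$ for every $j$. Since $\mathrm{Hom}(\mathcal L_j,\mathcal A)=0$, this is equivalent to injectivity of the connecting map

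$$
\partial_\eta:\ \mathrm{Hom}(\mathcal L_j,\mathcal X)\to\mathrm{Ext}^1(\mathcal L_j,\mathcal A),\qquad \varphi\mapsto\varphi^*\eta .
$$

Both spaces have dimension $an_0$.

Fix $j$. On the subspace $\mathrm{Hom}(\mathcal L_j,\mathcal I)$, the map $\partial_\eta$ is the connecting map of $\eta_0$. It is injective there, because $\mathrm{Hom}(\mathcal L_j,\mathcal Y)=0$.

Let $\pi=B\Xi'$. For any $\zeta\in\mathrm{Ext}^1(\mathcal B,\mathcal A)$, the class $\eta+\pi^*\zeta$ also restricts to $\eta_0$, and

$$
\partial_{\eta+\pi^*\zeta}(\varphi)=\partial_\eta(\varphi)+(\pi\varphi)^*\zeta .
\tag{12}
$$

We claim that every linear map $\mathrm{Hom}(\mathcal L_j,\mathcal B)\to\mathrm{Ext}^1(\mathcal L_j,\mathcal A)$ has the form $\rho\mapsto\rho^*\zeta$ for some $\zeta$. The degree difference $r-b-1$ is smaller than $K$. The space of maps from $\mathcal L_j$ to each line-bundle summand of $\mathcal B$ therefore has dimension at most one. Hence $\mathrm{Hom}(\mathcal L_j,\mathcal B)$ has a basis consisting of injections into distinct summands. By (F3), the pullback of $\zeta$ along each basis element can be given any value by choosing the component of $\zeta$ on that summand. These components are independent, which proves the claim.

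The kernel of $\varphi\mapsto\pi\varphi$ is exactly $\mathrm{Hom}(\mathcal L_j,\mathcal I)$. By (12) and the claim, we can prescribe $\partial_\eta$ arbitrarily on a complement of this subspace. In particular, we can make it bijective.

Thus, for each $j$, $\det\partial_\eta$ is a nonzero polynomial on the affine space of admissible classes. At some rational point, all $K$ determinants are nonzero. ∎

*4) Completing the scheme.* By (F1), the $r$-band matrices $\Theta A$ and $B\Theta'$ define maps

$$
\Theta A:\ \mathcal A\to\mathcal E(c,n_1),\qquad B\Theta':\ \mathcal E(0,n_0)\to\mathcal B .
$$

By (F2), both $\mathrm{Ext}^1(\mathcal X,\mathcal E(c,n_1))$ and $\mathrm{Ext}^1(\mathcal E(0,n_0),\mathcal Y)$ vanish. The first map therefore extends along $J$, and the second lifts along $F$. That is, there are maps $V_1:\mathcal S\to\mathcal E(c,n_1)$ and $U_0:\mathcal E(0,n_0)\to\mathcal S$ with

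$$
V_1J=\Theta A,\qquad FU_0=B\Theta'.
\tag{13}
$$

Now set $\lambda=\mu=1$. The maps $V_0$ and $V_1$ have degree $c-b=a$, and $U_0$ and $U_1$ have degree $b$. They therefore become band matrices of the required widths and block sizes. Define

$$
Z=I_{Kr}-U_0HV_0-U_1HV_1 .
$$

By (11), we have $V_0J=0$ and $FU_1=0$. Using (8) and (13), we get

$$
ZJ=J-U_1H\Theta A=J-U_1\Xi A=0,
$$

$$
FZ=F-B\Theta'HV_0=F-B\Xi'V_0=0 .
$$

Since $\operatorname{im}J=\ker V_0$, the first identity gives $Z=Z'V_0$ for some matrix $Z'$. Since $V_0$ is surjective, the second gives $FZ'=0$. Finally, $\ker F=\operatorname{im}U_1$, so $Z'=U_1G$ for some rational $G$. Hence $Z=U_1GV_0$, which is (5). ∎

### C. Proof of Proposition 4

Split $T$ consecutive users into a group $\mathcal U_1$ of $q+a$ consecutive users and a group $\mathcal U_2$ of $q+b$ consecutive users. The decoders of $\mathcal U_1$ use only a set $\mathcal R$ of $r$ receivers. The messages of $\mathcal U_2$ are known only within a set $\mathcal T$ of $r$ transmitters.

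Let $W^{(1)}$ and $W^{(2)}$ be the messages of the two groups, and let $W^{(0)}$ be the remaining messages. Take $L=1$ and block length $n$, and denote the sequences of inputs, outputs, and noise by $X$, $Y$, and $Z$. By Fano's inequality, the rates $R_k$ satisfy

$$
n\sum_{k\in\mathcal U_1\cup\mathcal U_2}R_k
\le I\big(W^{(1)},W^{(2)};Y_{\mathcal R}\mid W^{(0)}\big)
+I\big(W^{(2)};Y_{\mathcal R^c}\mid Y_{\mathcal R},W^{(0)},W^{(1)}\big)+o(n).
\tag{14}
$$

The first term is at most $nr\log P+nO(1)$, since $Y_{\mathcal R}$ has $r$ components.

For almost all $H$, the square submatrix $H_{\mathcal R\mathcal T}$ is invertible. Put $\Gamma=H_{\mathcal R^c\mathcal T}H_{\mathcal R\mathcal T}^{-1}$. The inputs outside $\mathcal T$ are functions of $(W^{(0)},W^{(1)})$. Up to a function of these inputs, $Y_{\mathcal R^c}-\Gamma Y_{\mathcal R}$ equals $Z_{\mathcal R^c}-\Gamma Z_{\mathcal R}$. The second term in (14) is therefore at most

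$$
h(Z_{\mathcal R^c}-\Gamma Z_{\mathcal R})-h(Z_{\mathcal R^c})=n\log\det(I+\Gamma\Gamma^{H}),
$$

which does not depend on $P$.

Dividing by $n\log P$ gives the first assertion. For $L$ parallel channels, both bounds add over the channels. Finally, each user belongs to $T$ of the $K$ cyclic intervals of length $T$. Summing over these intervals bounds the sum DoF by $Kr/T$. ∎
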